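\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumerate}

\DeclareMathOperator{\Var}{Var}
\newcommand{\bbz}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Approach to Hyperuniformity in the
One-Dimensional Facilitated Exclusion Process}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{flushleft}
{\bf Keywords:} Facilitated exclusion process, hyperuniformity,
reflected random walk, reversibility.

\medskip
{\bf AMS subject classifications:} 60K35, 60J10, 82C22
\end{flushleft}

\begin{abstract}
Started from a product measure of density $\rho=1/2-\delta<1/2$, the
Facilitated Exclusion Process on $\bbz$ converges to a frozen state
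$\nu_\rho$. Goldstein, Lebowitz, and Speer proved that for small
$\delta$ the variance under $\nu_\rho$ of the number of particles on
$L$ consecutive sites behaves successively as $1/4$ (for odd $L$
only), as $\frac23\sqrt{2/\pi}\,\delta L^{3/2}$, and as $L/4$, with
crossovers at the scales $\delta^{-2/3}$ and $\delta^{-2}$. We give a
short elementary proof of the whole theorem, with error bounds valid
for all $\delta$ and $L$. It rests on the observation that $\nu_\rho$
is the law of the parity of a stationary reflected random walk. The
reversibility of this walk settles the case $L\gg\delta^{-2}$ and
reduces the other cases to the mean of the maximum of a simple random
walk.
\end{abstract}

\section{Introduction\label{intro}}

The one-dimensional Facilitated Exclusion Process (FEP) is the Markov
process on $\{0,1\}^{\bbz}$, with 1 a particle and 0 a hole, in which
the local moves $110\to101$ and $011\to101$ occur at equal rates. Let
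the initial state be the Bernoulli measure of density
$\rho=1/2-\delta$, where $0<\delta<1/2$. As $t\to\infty$ the state
then converges to a translation invariant measure $\nu_\rho$ under
which no move is possible. This measure was found for totally
asymmetric versions of the dynamics in \cite{ZC,GLS1,GLS2}, and was
shown in \cite{AGLS} to be the limit for every degree of asymmetry.

We are concerned with the variance $V_\rho(L)$, under $\nu_\rho$, of
the number of particles in $\{1,\ldots,L\}$. At the critical density
$1/2$ particles and holes alternate in the limiting state, so the
variance is bounded and the state is {\it hyperuniform} \cite{T}. For
each $\rho<1/2$, however, $V_\rho(L)/L\to\rho(1-\rho)$ \cite{GLS2}.
Prompted by simulations of Hexner and Levine in higher dimensions
\cite{HL}, Goldstein, Lebowitz, and Speer determined how the one
behavior gives way to the other. Their theorem was announced in
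\cite{GLS4} and proved in \cite{GLS}.

The proof in \cite{GLS}, the only one we know of, has nine steps. For
$L\ll\delta^{-2}$ it compares a renewal process, configuration by
configuration, with its heavy-tailed $\delta=0$ limit; a truncation
argument transfers the comparison to second moments, and the result is
convolved with the law of the first renewal. For $L\gg\delta^{-2}$ it
takes from \cite{GLS2} a cancellation identity and a generating
function for the two-point correlations, and estimates these by
contour integration.

None of this is needed once $\nu_\rho$ is written as a function of a
reversible Markov chain. We do keep two ideas from \cite{GLS}. One is
to use a reflection symmetry to split the variance into a renewal term
and a boundary term: our \eqref{varN} is the identity reached in
Step~1 there. The other is to count renewals by the maximum of a random
walk, as is done for $\delta=0$ in Step~5 there. Both are derived
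below. Our chain is the classical queue-length recursion \cite{Li},
applied to the height function of \cite{ZC,GLS2}, and the orthogonality
of symmetric and antisymmetric functionals of a reversible process is a
standard device; see \cite{DFGW,G}. The only fact about the FEP that we
quote is the description of $\nu_\rho$, which is the starting point of
\cite{GLS} as well.

Section~\ref{results} contains the statement, Section~\ref{measure} the
representation of $\nu_\rho$, and Section~\ref{proof} the proof.

\section{Statement of the result\label{results}}

Asymptotic relations will have the same meaning as in \cite{GLS}.

\begin{definition}\label{asymp}
Consider a range of positive integers $L$ specified by a condition
$L\ll f(\delta)$, a condition $L\gg g(\delta)$, or both. We say that
$A(\delta,L)\simeq B(\delta,L)$ in this range if for every $\epsilon>0$
there are $\delta_0,s,l>0$ such that $|A/B-1|<\epsilon$ whenever
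$\delta<\delta_0$ and the conditions hold in the form $L<sf(\delta)$
and $L>lg(\delta)$, respectively.
\end{definition}

Throughout, $C=\frac23\sqrt{2/\pi}$, and $\chi_L$ equals 1 for odd $L$
and 0 for even $L$.

\begin{theorem}[Goldstein, Lebowitz, and Speer \cite{GLS}]\label{main}
(a) Along odd values of $L$,
\[
V_\rho(L)\simeq\begin{cases}
 1/4,&\text{for $L\ll\delta^{-2/3}$,}\\
 C\delta L^{3/2},&\text{for $\delta^{-2/3}\ll L\ll\delta^{-2}$,}\\
 L/4,&\text{for $L\gg\delta^{-2}$.}\end{cases}
\]
(b) Along even values of $L$,
\[
V_\rho(L)\simeq\begin{cases}
 C\delta L^{3/2},&\text{for $1\ll L\ll\delta^{-2}$,}\\
 L/4,&\text{for $L\gg\delta^{-2}$.}\end{cases}
\]
\end{theorem}

All five cases will be read off from two inequalities.

\begin{proposition}\label{bounds}
There is an absolute constant $K$ such that, for all $0<\delta<1/2$ and
all $L\ge1$,
\begin{gather}
1-\frac1{4\delta^2L}\le\frac{V_\rho(L)}{\rho(1-\rho)L}\le1,
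 \label{large}\\
\Bigl|V_\rho(L)-\frac{\chi_L}4-C\delta L^{3/2}\Bigr|
 \le K(\delta L+\delta^2L^2).\label{small}
\end{gather}
\end{proposition}

Inequality \eqref{large} also contains Corollary~2 of \cite{GLS}, which
says that the ratio in \eqref{large} tends to 1 as $\delta^2L\to\infty$,
uniformly in $0<\delta<1/2$.

\section{The limiting measure $\nu_\rho$ as a parity
process\label{measure}}

The known description of the limiting state is as follows
\cite[Sections~3.1 and 3.3]{AGLS}; see also \cite{ZC,GLS2}. Under
$\nu_\rho$ the configuration is almost surely a doubly infinite
concatenation of blocks $(10)^n0$, $n\ge0$. The last sites of these
blocks, called {\it renewal events}, form a stationary renewal process
on $\bbz$ in which a gap has length $2n+1$ with probability
\begin{equation}\label{gap}
 c_n\,\rho^n(1-\rho)^{n+1},\qquad n=0,1,2,\ldots.
\end{equation}
Here the Catalan number $c_n$ counts the nonnegative paths from 0 to 0
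with $2n$ steps $\pm1$. A stationary renewal process is determined in
law by its gap distribution, so these properties characterize
$\nu_\rho$.

Now consider the Markov chain on $\{0,1,2,\ldots\}$ with transitions
\[
 j\to j+1\ \text{ with probability $\rho$},\qquad
 j\to\max(j-1,0)\ \text{ with probability $1-\rho$}.
\]
The geometric distribution $\pi(j)=(1-r)r^j$, with $r=\rho/(1-\rho)$,
satisfies the detailed balance condition
$\rho\,\pi(j)=(1-\rho)\pi(j+1)$. Let $(Q_i)_{i\in\bbz}$ be the
resulting stationary reversible chain; its time parameter will be the
lattice site. We say that the chain {\it pauses} at $i$ if
$Q_{i-1}=Q_i$, in which case both are 0, and let $I_i$ be the indicator
of this event. Then
\begin{equation}\label{basic}
 E(I_i)=\pi(0)(1-\rho)=2\delta,\qquad
 \Var(Q_i)=\frac r{(1-r)^2}=\frac{\rho(1-\rho)}{4\delta^2}.
\end{equation}

\begin{lemma}\label{parity}
Let $\eta_i=1$ if $Q_i$ is odd and $\eta_i=0$ if $Q_i$ is even. Then
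$(\eta_i)_{i\in\bbz}$ has law $\nu_\rho$.
\end{lemma}

\begin{proof}
By recurrence the pauses are unbounded in both directions. Each leaves
the chain at 0, so by the Markov property they form a stationary renewal
process. After a pause the chain follows a nonnegative path from 0 to 0
with steps $\pm1$, say $2n$ of them, and then pauses again. There are
$c_n$ such paths, and each, together with the final pause, has
probability $\rho^n(1-\rho)^{n+1}$. This is \eqref{gap}. The parities
on these $2n+1$ sites read $(10)^n0$.
\end{proof}

\begin{remark}
Although we will not use this, the chain has a concrete meaning. Let
$h$ be the height function of a Bernoulli configuration, which rises by
1 at a hole and falls by 1 at a particle. Then one may take
$Q_i=\max_{j\le i}h(j)-h(i)$. The pauses are the strict records of $h$,
which are the sites used in \cite{ZC,GLS2} to find the final state of
the totally asymmetric process. We retain the depth below the current
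record as well as the positions of the records.
\end{remark}

\section{Proof of Theorem~\ref{main}\label{proof}}

There are four steps:
\begin{enumerate}[{\bf Step 1:}]
\item Derive two variance identities by reversing the chain.
\item Subtract them to get \eqref{large}.
\item Evaluate the terms of the first identity to get \eqref{small}.
\item Specialize \eqref{large} and \eqref{small} to the ranges in
Theorem~\ref{main}.
\end{enumerate}

\medskip\noindent
{\bf Step 1:} Put $\xi_i=-1$ if $Q_i=Q_{i-1}+1$, and $\xi_i=1$
otherwise. The chain steps up with probability $\rho$ whatever its
past, so the $\xi_i$ are i.i.d., with $P(\xi_i=1)=1/2+\delta$, and
$\xi_1,\xi_2,\ldots$ are independent of $Q_0$. For $L\ge0$ let
\[
 N_L=\sum_{i=1}^L\eta_i,\qquad R_L=\sum_{i=1}^LI_i,\qquad
 S_L=\sum_{i=1}^L\xi_i.
\]
Then $\Var(N_L)=V_\rho(L)$ by Lemma~\ref{parity}, and
$\Var(S_L)=4\rho(1-\rho)L$. Whether or not the chain pauses at $i$, we
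have $1-2\eta_i=I_i+\eta_{i-1}-\eta_i$ and $\xi_i=I_i+Q_{i-1}-Q_i$.
Summing over $i$,
\begin{equation}\label{paths}
 L-2N_L=R_L+(\eta_0-\eta_L),\qquad S_L=R_L+(Q_0-Q_L).
\end{equation}
The reversal $(Q_0,\ldots,Q_L)\mapsto(Q_L,\ldots,Q_0)$ preserves the law
of the path. It fixes $R_L$ and changes the signs of $\eta_0-\eta_L$
and $Q_0-Q_L$. These two differences therefore have mean zero and are
uncorrelated with $R_L$. Taking variances in \eqref{paths} gives
\begin{align}
 4V_\rho(L)&=\Var(R_L)+E\bigl[(\eta_0-\eta_L)^2\bigr],\label{varN}\\
 4\rho(1-\rho)L&=\Var(R_L)+E\bigl[(Q_0-Q_L)^2\bigr].\label{varS}
\end{align}

\medskip\noindent
{\bf Step 2:} Eliminating $\Var(R_L)$ we obtain the exact formula
\begin{equation}\label{exact}
 V_\rho(L)=\rho(1-\rho)L
  -\frac14E\bigl[(Q_0-Q_L)^2-(\eta_0-\eta_L)^2\bigr].
\end{equation}
The expectation is nonnegative, because $|\eta_0-\eta_L|\le|Q_0-Q_L|$.
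By \eqref{basic} it is at most
$\Var(Q_0-Q_L)\le4\Var(Q_0)=\rho(1-\rho)/\delta^2$. This proves
\eqref{large}.

\medskip\noindent
{\bf Step 3:} In this step all constants implied by $O(\cdot)$ are
absolute. The variable $(\eta_0-\eta_L)^2$ takes values in $\{0,1\}$,
and it equals $\chi_L$ when $R_L=0$, since the parity then changes at
every step. Hence
\begin{equation}\label{boundary}
 \bigl|E\bigl[(\eta_0-\eta_L)^2\bigr]-\chi_L\bigr|
  \le P(R_L>0)\le E(R_L)=2\delta L.
\end{equation}

To treat $\Var(R_L)$, let $M_k=\max_{0\le j\le k}S_j$. If $Q_0=0$ then
$R_k=M_k$. Indeed, \eqref{paths} then gives $S_j=R_j-Q_j\le R_k$ for
$0\le j\le k$, with equality when $j$ is the last pause in
$\{1,\ldots,k\}$, or when $j=0$ if there is none. So by the Markov
property, given a pause at $i\le L$, the number $R_L-R_i$ has the law of
$M_{L-i}$. Since $R_L^2=\sum_{i=1}^LI_i\bigl(1+2(R_L-R_i)\bigr)$, it
follows that
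\begin{equation}\label{second}
 E(R_L^2)=2\delta L+4\delta\sum_{k=0}^{L-1}E(M_k).
\end{equation}

We claim that
\begin{equation}\label{max}
 E(M_k)=\sqrt{2k/\pi}+O(1+\delta k).
\end{equation}
Couple $S$ to a simple symmetric random walk $W$, with $W_0=0$, so that
each step of $W$ is at most the corresponding step of $S$. Let
$M_k^0=\max_{0\le j\le k}W_j$. As $S_j-W_j$ is nondecreasing in $j$,
\[
 0\le E(M_k)-E(M_k^0)\le E(S_k-W_k)=2\delta k.
\]
Thus \eqref{max} reduces to the classical estimate
$E(M_k^0)=\sqrt{2k/\pi}+O(1)$, whose proof we recall. The reflection
principle \cite[Section~III.7]{F} states that
$P(M_k^0\ge a)=P(W_k\ge a)+P(W_k\ge a+1)$ for integers $a\ge1$. Summing
over $a$ gives $E(M_k^0)=2E(W_k^+)-P(W_k>0)$. For $k\ge1$, the
exchangeability of the steps and Stirling's formula give
\begin{align*}
 2E(W_k^+)&=2k\,E\bigl[(W_k-W_{k-1}){\bf1}_{\{W_k>0\}}\bigr]
   =k\,P\bigl(W_{k-1}\in\{0,1\}\bigr)\\
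  &=\frac k{2^{k-1}}\binom{k-1}{\lfloor k/2\rfloor}
   =\sqrt{2k/\pi}+O(1),
\end{align*}
and \eqref{max} is proved.

Now insert \eqref{max} in \eqref{second}, use
$\sum_{k=0}^{L-1}\sqrt k=\frac23L^{3/2}+O(\sqrt L)$, and subtract
$E(R_L)^2=4\delta^2L^2$. The result is
\[
 \Var(R_L)=4C\delta L^{3/2}+O(\delta L+\delta^2L^2).
\]
With \eqref{varN} and \eqref{boundary} this yields \eqref{small}, so
Proposition~\ref{bounds} is proved.

\medskip\noindent
{\bf Step 4:} Let $0<s<1<l$. If $L$ is odd and $L<s\delta^{-2/3}$, then
$\delta L\le\delta L^{3/2}<s^{3/2}$, and \eqref{small} gives
\[
 |4V_\rho(L)-1|\le4(C+2K)s^{3/2}.
\]
Suppose next that $L<s\delta^{-2}$, and that either $L$ is odd with
$L>l\delta^{-2/3}$ or $L$ is even with $L>l$. In both cases $L>l$, and
\eqref{small} gives
\begin{align*}
 \Bigl|\frac{V_\rho(L)}{C\delta L^{3/2}}-1\Bigr|
 &\le\frac{\chi_L}{4C\delta L^{3/2}}
     +\frac KC\bigl(L^{-1/2}+\delta L^{1/2}\bigr)\\
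 &\le\frac1{4Cl^{3/2}}+\frac KC\bigl(l^{-1/2}+s^{1/2}\bigr).
\end{align*}
Finally, if $L>l\delta^{-2}$ and $\delta<\delta_0$, then \eqref{large}
and $4\rho(1-\rho)=1-4\delta^2$ give
\[
 \Bigl|\frac{V_\rho(L)}{L/4}-1\Bigr|\le\frac1{4l}+4\delta_0^2.
\]
All three bounds are less than a given $\epsilon$ once $s$, $1/l$, and
$\delta_0$ are small enough. By Definition~\ref{asymp}, this is
Theorem~\ref{main}.\qed

\section{Concluding remarks\label{conclude}}

Formula \eqref{exact} says somewhat more than the theorem. At every
density below $1/2$, and for every $L$, the variance in the frozen state
is at most the variance in the initial Bernoulli state. The deficit
never exceeds $\Var(Q_0)$, which is of order $\delta^{-2}$ near the
critical density; this accounts for the scale of the second crossover.
The intermediate law can be seen directly in \eqref{second}: an interval
contains on average $2\delta L$ renewal events, and for
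$k\ll\delta^{-2}$ each is followed, on average, by order $\sqrt k$
others within distance $k$.

The dynamics entered only through the description of $\nu_\rho$ in
Section~\ref{measure}. Proposition~\ref{bounds} and \eqref{exact}
therefore hold also for the other models with this limiting state,
namely the continuous-time process with arbitrary asymmetry \cite{AGLS}
and the totally asymmetric process in discrete time \cite{GLS2}.

\end{document}
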